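\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Idc}{Id_c}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\xX}{\mathbf{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\oZ}{\overline{\mathbb{Z}}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}

\begin{document}

\title[Underlying spaces of adic spaces and diamonds]
{Hochster's problem for analytic adic spaces and spatial diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

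\begin{abstract}
We prove that the topological spaces underlying quasi-compact,
quasi-separated analytic adic spaces are exactly the Hochster duals
of the prime spectra of unital Abelian lattice-ordered groups, and
that each of them underlies an affinoid perfectoid space. Together
with a descent argument and a theorem of Plo\v{s}\v{c}ica and Wehrung,
this gives the following analogue of Hochster's theorem:
\emph{A spectral space with at most $\aleph_1$ compact open sets
underlies an analytic adic space, or a spatial diamond, if and only if
the generizations of each point form a chain and the interior of each
constructible set is $\sigma$-compact}. We show by an explicit example
that this fails at $\aleph_2$, for diamonds as well as for adic
spaces. We also determine the perfectoid fields over which all second
countable spaces of this kind can be realized.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

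A category of geometric objects comes with a forgetful functor to
topological spaces, and one may ask for the range of that functor.
For affine schemes the answer is due to M. Hochster~\cite{Hoch}: the
range consists of all spectral spaces. The present paper treats the
same question for R. Huber's analytic adic spaces and for
P. Scholze's spatial diamonds.

There is a natural candidate for the answer. The adic spectrum
$\Spa(A,A^+)$ of a Tate ring is a spectral space in which the
generizations of any point form a chain. K. Fujiwara and
F. Kato~\cite{FuKa} call the spaces with the latter property
\emph{valuative}, and they base the topology of rigid geometry on
them. The literal analogue of Hochster's theorem would say that every
valuative spectral space is the adic spectrum of a Tate ring, or at
least that it underlies an analytic adic space or a spatial diamond.
We know of no earlier treatment of this question. Our answer depends
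on the number $\kappa$ of compact open sets, and it is the same for
the three kinds of objects.
\begin{itemize}
\item[---] If $\kappa\leq\aleph_0$, every valuative spectral space is
realized. All of them are realized over a given perfectoid field $K$
if and only if the value group of $K$ is countable
(Theorem~\ref{T:Field}).

\item[---] If $\kappa=\aleph_1$, one further condition is necessary and
sufficient: constructible sets must have $\sigma$-compact interiors
(Theorem~\ref{T:Aleph1} and Example~\ref{Ex:Small}).

\item[---] If $\kappa=\aleph_2$, the two conditions are no longer
sufficient, even if all connected components are chains
(Theorem~\ref{T:Aleph2}).
\end{itemize}
For adic spaces we describe the range in all cardinalities
(Theorem~\ref{T:Main}). It consists of the Hochster duals of the
spectra of Abelian lattice-ordered groups with order-unit, and it does
not change if only affinoid perfectoid spaces are allowed. For
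diamonds we do not obtain a full description beyond $\aleph_1$.

Theorem~\ref{T:Main} links the question to the spectrum problem for
lattice-ordered groups. There, the first counterexample at $\aleph_1$
is due to C.\,N. Delzell and J.\,J. Madden~\cite{DeMa}, the countable
case was solved by F. Wehrung~\cite{We19,We22}, and the case of
$\aleph_1$ by M. Plo\v{s}\v{c}ica and F. Wehrung~\cite{PlWe}. The
sufficiency of our conditions rests on these representation theorems.
Wehrung~\cite{We20} found an obstruction at $\aleph_2$, based on the
transitivity of comparisons between group elements; see also
Plo\v{s}\v{c}ica~\cite{Plos}. Our counterexample uses that idea.
However, a diamond provides us with group elements only locally, so we
construct a different space, for which local data already lead to a
contradiction.

The passage between valuations and lattice-ordered groups also has
precedents. D.\,E. Dobbs and M. Fontana~\cite{DoFo} showed that the
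Riemann--Zariski space of a field is the spectrum of a B\'ezout
domain, and A.\,W. Macpherson~\cite{Macp} describes analytic spaces by
semirings of fractional ideals. The ring built in
Section~\ref{S:Perf} is a perfect variant of the one in the
Krull--Kaplansky--Jaffard--Ohm theorem, see~\cite{Ohm}. Sheaves of
lattice-ordered groups over dual spectra are studied by
N. Schwartz~\cite{Schw}.

\section{Basic concepts}\label{S:Basic}

Compact spaces are not assumed to be Hausdorff. We refer
to~\cite{DST,Hoch} for spectral spaces. The \emph{constructible}
subsets of a spectral space $X$ are the Boolean combinations of
compact open sets. They generate the \emph{patch topology}, which is
compact Hausdorff. A point $y$ is a \emph{generization} of $x$, and
$x$ is a \emph{specialization} of $y$, if every open set containing
$x$ contains $y$. A patch-closed subset of $X$ is a spectral space,
and its closure consists of the specializations of its points.

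\begin{definition}
A spectral space is \emph{valuative}, if the generizations of each
point form a chain. It \emph{has $\sigma$-compact interiors}, if the
interior of each constructible set is a countable union of compact
open sets.
\end{definition}

Every constructible set is a finite intersection of sets of the form
$U\cup(X\setminus V)$, with $U$ and $V$ compact open. Hence it suffices
to test the second condition on these.

All our lattice-ordered groups, or \emph{$\ell$-groups}, are Abelian;
see~\cite{BKW}. An element $u\geq0$ of an $\ell$-group $G$ is an
\emph{order-unit}, if each element of $G$ lies below a multiple
of~$u$. We denote by $\Idc G$ the lattice of principal $\ell$-ideals
$\langle g\rangle$ of $G$. An $\ell$-ideal $P$ is \emph{prime}, if
$G/P$ is nonzero and totally ordered. The intersection of all prime
$\ell$-ideals is zero. Let $\xX(G)$ be the set of prime $\ell$-ideals,
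with the topology in which the sets
 \[
 \xX_g=\setm{P\in\xX(G)}{g\in P},\qquad g\in G,
 \]
form a basis of open sets. If $G$ has an order-unit, this is the
Hochster dual of the usual spectrum of $G$. It is a spectral space,
and $\langle g\rangle\mapsto\xX_g$ is a dual isomorphism from $\Idc G$
onto its lattice of compact open sets.

Denote by $L(X)$ the lattice of complements of compact open subsets of
a spectral space~$X$. By Stone duality, if $L(X)\cong\Idc G$, then $G$
has an order-unit and $X\cong\xX(G)$. A distributive lattice is
\emph{completely normal}, if the prime ideals containing any given
prime ideal form a chain. It has \emph{countably based differences},
if each set of the form $\setm{c}{a\leq b\vee c}$ has a countable
coinitial subset. For $L(X)$, these conditions say, respectively, that
$X$ is valuative and that $X$ has $\sigma$-compact interiors. We shall
use the following results.

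\begin{theorem}\label{T:Known}
Let $L$ be a completely normal distributive lattice with zero.
\begin{enumerate}
\item \textup{(Plo\v{s}\v{c}ica and Wehrung~\cite{PlWe})} If $L$ has
countably based differences and at most $\aleph_1$ elements, then
$L\cong\Idc G$ for some $\ell$-group $G$.

\item \textup{(Wehrung~\cite{We22})} If $L$ is countable and $k$ is a
countable subfield of $\RR$, then $L\cong\Idc G$ for some vector
lattice $G$ over $k$.
\end{enumerate}
\end{theorem}

For adic spaces we follow~\cite{Hu93,Hu96}, but we write valuations
additively. A \emph{Tate pair} is a Huber pair $(A,A^+)$ in which $A$
has a topologically nilpotent unit $\varpi$; we do not require it to
be complete or sheafy. A point $x$ of $\Spa(A,A^+)$ is a continuous
valuation $v_x\colon A\to\Gamma_x\cup\set{\infty}$, nonnegative
on~$A^+$, with value group $\Gamma_x$. The element $v_x(\varpi)$ is
positive and its multiples are cofinal in $\Gamma_x$. The space
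$\Spa(A,A^+)$ is spectral, and the \emph{rational subsets}
 \[
 R(T/s)=\setm{x}{v_x(t)\geq v_x(s)\neq\infty\text{ for all }t\in T},
 \]
where $s\in A$ and the finite set $T$ generates the unit ideal, form a
basis of compact open sets. Completing the pair does not change the
space~\cite[Proposition~3.9]{Hu93}.

An adic space $\cX$ is \emph{analytic}, if it is covered by open
subspaces given by Tate pairs. We write $|\cX|$ for its underlying
space and \emph{qcqs} for quasi-compact and quasi-separated. The value
group of a point is the same whether computed on its local ring or on
an affinoid neighborhood. In an analytic adic space, the generizations
of $x$ correspond bijectively to the proper convex subgroups $H$ of
$\Gamma_x$, by composing $v_x$ with $\Gamma_x\to\Gamma_x/H$; see
\cite[Section~1.1]{Hu96}.

\section{Value sheaves and their affine open sets}\label{S:Sheaves}

Let $X$ be a spectral space and let $(\Gamma_x\mid x\in X)$ be a
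family of totally ordered Abelian groups. For $W\subseteq X$ and
$g\in\prod_{x\in W}\Gamma_x$, put $Z(g)=\setm{x\in W}{g(x)=0}$.

\begin{definition}\label{D:Sheaf}
A \emph{value sheaf} on $X$ consists of such a family together with a
subsheaf of $\ell$-groups $\cG$ of the sheaf
$W\mapsto\prod_{x\in W}\Gamma_x$, satisfying the following
conditions:
\begin{itemize}
\item[(V1)] If $W$ is compact open and $g\in\cG(W)$, then $Z(g)$ is
compact open.

\item[(V2)] If $W$ is compact open, $g,h\in\cG(W)$, and
$Z(g)\subseteq Z(h)$, then $|h|\leq n|g|$ for some positive
integer~$n$.

\item[(V3)] If $U$ is compact open and $x\in X$, then there are a
compact open $W\ni x$ and $g\in\cG(W)$ such that $Z(g)=U\cap W$.
\end{itemize}
A compact open set $W$ is \emph{affine}, if for every compact open
$V\subseteq W$, the restriction map $\cG(W)\to\cG(V)$ is surjective
and $V=Z(g)$ for some $g\in\cG(W)$.
\end{definition}

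For sections $g$, $h$ over a compact open set, the set
$\set{g\leq h}=Z((g-h)\vee0)$ is compact open. If $g,h\geq0$, then
$Z(g+h)=Z(g)\cap Z(h)$ and $Z(g\wedge h)=Z(g)\cup Z(h)$.

\begin{lemma}\label{L:Nec}
A spectral space with a value sheaf is valuative and has
$\sigma$-compact interiors.
\end{lemma}

\begin{proof}
Let $U$ and $V$ be compact open. By (V3), the space $X$ is covered by
finitely many compact open sets $W$, each carrying sections
$g,h\geq0$ with $Z(g)=U\cap W$ and $Z(h)=V\cap W$.

Each $x\in W$ lies in one of the open sets $\set{g\leq h}$ and
$\set{h\leq g}$. On the first one $V$ is contained in $U$, and on the
second one $U$ is contained in $V$. So $x$ cannot have generizations
in both $U\setminus V$ and $V\setminus U$. As $U$ and $V$ are
arbitrary, $X$ is valuative.

By (V2), a compact open $W'\subseteq W$ is contained in
$U\cup(X\setminus V)$ if and only if $g\leq nh$ on $W'$ for some $n$.
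Hence the interior of $U\cup(X\setminus V)$ meets $W$ in
$\bigcup_n\set{g\leq nh}$.
\end{proof}

\begin{lemma}\label{L:Affine}
If $X$ is affine for a value sheaf $\cG$, then $\cG(X)$ has an
order-unit and $X\cong\xX(\cG(X))$.
\end{lemma}

\begin{proof}
The map $\langle g\rangle\mapsto X\setminus Z(g)$ is an
order-embedding from $\Idc\cG(X)$ into $L(X)$ by (V2). It is
surjective because $X$ is affine.
\end{proof}

The next lemma is a form of the Chinese Remainder Theorem.

\begin{lemma}\label{L:CRT}
Let $\cG$ be a value sheaf on $X$ and let $G$ be an $\ell$-subgroup of
$\cG(X)$. Suppose that every compact open set is the zero set of an
element of $G$, and that every section of $\cG$ agrees locally with
elements of $G$. Then $X$ is affine.
\end{lemma}

\begin{proof}
A section $f$ over a compact open set $V$ agrees with elements of $G$
on the members of a finite cover of $V$ by compact open sets. We show
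that it agrees with a single element of $G$ on $V$. By induction we
may assume that $V=Z(h_1)\cup Z(h_2)$ and $f=g_i$ on $Z(h_i)$, where
$g_i,h_i\in G$ and $h_i\geq0$. The element $a=g_1-g_2$ vanishes on
$Z(h_1+h_2)$, so $|a|\leq nh_1+nh_2$ for some $n$. Put
$a_1=(a\vee(-nh_1))\wedge nh_1$ and $a_2=a-a_1$. Then
$|a_i|\leq nh_i$, and $g_1-a_1=g_2+a_2$ agrees with $f$ on~$V$.
\end{proof}

\begin{lemma}\label{L:Union}
A finite union of affine compact open sets is affine.
\end{lemma}

\begin{proof}
Let $W=W_1\cup W_2$ with $W_1$ and $W_2$ affine, and let
$V\subseteq W$ be compact open. A section over $V$ extends to
$V\cup W_1$, because its restriction to $V\cap W_1$ extends to $W_1$.
For the same reason it extends further to $V\cup W_1\cup W_2=W$.

Choose $g_i\in\cG(W_i)$ with $Z(g_i)=V\cap W_i$. Glue $g_i$ to the
zero section over $V$, and extend the result to $g'_i\in\cG(W)$. Then
$Z(|g'_1|+|g'_2|)=V$.
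\end{proof}

\section{{}From an adic space $\cX$ to the $\ell$-group
$\cG_{\cX}(|\cX|)$}\label{S:Adic}

Fix a Tate pair $(A,A^+)$ with a topologically nilpotent unit
$\varpi$, and put $X=\Spa(A,A^+)$. For a finite set $T\subseteq A$
generating the unit ideal, define $v(T)\in\prod_{x\in X}\Gamma_x$ by
 \[
 v(T)(x)=\min\setm{v_x(t)}{t\in T}.
 \]
Since $v(TT')=v(T)+v(T')$ and $v(T\cup T')=v(T)\wedge v(T')$, the
differences $v(T)-v(T')$ form an $\ell$-subgroup $G$ of the product.
Let $\cG$ be the sheaf of functions that agree locally with elements
of $G$.

\begin{lemma}\label{L:Spa}
The sheaf $\cG$ is a value sheaf, $X$ is affine, and the evaluation
map $G\to\Gamma_x$ is surjective for each $x\in X$.
\end{lemma}

\begin{proof}
The set $\set{v(T')\leq v(T)}$ is the union of the rational subsets
$R((T\cup T')/s)$ for $s\in T'$. Hence zero sets of elements of $G$
are compact open, and (V1) follows. If $v_x(a)\neq\infty$, then
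$v_x(a)=v(\set{a,\varpi^n})(x)$ for large $n$. This proves the last
assertion.

Let $U=R(T/s)$. The open sets $R(\set{\varpi^n}/s)$ increase with $n$
and cover the compact set $U$, so one of them contains $U$. For that
$n$, we claim that
 \[
 U=Z\bigl(v(\set{s,\varpi^{n+1}})-v(T\cup\set{s,\varpi^n})\bigr).
 \]
At a point $x\in U$, both terms are equal to $v_x(s)$. Conversely, if
they agree at $x$, then the first one is at most $nv_x(\varpi)$, so it
equals $v_x(s)$. Thus $v_x(s)$ is finite and at most $v_x(t)$ for all
$t\in T$, which proves the claim. By taking finite unions, we see that
every compact open set is the zero set of an element of $G$. In
particular, (V3) holds.

To prove (V2), let $g,h\in\cG(W)$ with $W$ compact open, and suppose
that $|h|\leq n|g|$ fails for each $n$. The increasing open sets
$\set{|h|\leq n|g|}$ then do not cover $W$. So there is $x\in W$ such
that $h(x)$ lies outside the convex subgroup $H$ of $\Gamma_x$
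generated by $g(x)$. As $H$ is proper, $v_x(\varpi)\notin H$. Let
$v_y$ be the composition of $v_x$ with $\Gamma_x\to\Gamma_x/H$. This
valuation is continuous, because $v_x(a)>\gamma+v_x(\varpi)$ implies
$v_y(a)>\gamma+H$. It defines a point $y\in X$ that belongs to every
rational subset containing~$x$. Since $g$ and $h$ agree near $x$ with
elements of~$G$, we get $g(y)=g(x)+H=0$ and $h(y)=h(x)+H\neq0$.
Therefore $Z(g)\not\subseteq Z(h)$.

Finally, $X$ is affine by Lemma~\ref{L:CRT}.
\end{proof}

For an analytic adic space $\cX$, let $\cG_{\cX}$ be the sheaf of
functions that are locally of the form $x\mapsto v_x(f)$, for an
invertible section $f$ of $\cO_{\cX}$. A morphism
$s\colon\cX'\to\cX$ induces embeddings $\Gamma_{s(x)}\to\Gamma_x$, and
every section $g$ of $\cG_{\cX}$ pulls back to a section $s^*g$ of
$\cG_{\cX'}$.

\begin{proposition}\label{P:Adic}
Let $\cX$ be a qcqs analytic adic space. Then $\cG_{\cX}$ is a value
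sheaf, $|\cX|$ is affine, and each evaluation map
$\cG_{\cX}(|\cX|)\to\Gamma_x$ is surjective.
\end{proposition}

\begin{proof}
We first check that on an open subspace given by a Tate pair,
$\cG_{\cX}$ is the sheaf $\cG$ of Lemma~\ref{L:Spa}. The sets
$R(T/t)$, for $t\in T$, form an open cover, and on $R(T/t)$ the
function $v(T)$ is the valuation of the unit $t$. So
$\cG\subseteq\cG_{\cX}$. Conversely, a section of $\cG_{\cX}$ agrees
at any given point with an element of $G$. It then does so on a
neighborhood, because the locus where two units have the same
valuation is open.

Now cover $\cX$ by finitely many such subspaces. Conditions (V1)--(V3)
can be checked on that cover, and $|\cX|$ is affine by
Lemma~\ref{L:Union}. The last assertion follows from
Lemma~\ref{L:Spa} by extending sections.
\end{proof}

\section{Constructing a perfectoid realization of $\xX(G)$}
\label{S:Perf}

For a perfectoid field $K$, with valuation $v\colon K^\times\to\RR$
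and valuation ring $K^\circ$, a \emph{perfectoid pair over $K$} is a
Huber pair $(R,R^+)$ in which $R$ is a perfectoid $K$-algebra and
$R^+$ contains the image of $K^\circ$. We shall use the following
facts from~\cite[Sections~3, 5, and~6]{Sc12}. The tilt $K^\flat$ has
characteristic $p$ and the same value group as $K$. Tilting is an
equivalence between perfectoid pairs over $K$ and over $K^\flat$, and
it preserves adic spectra up to homeomorphism. In characteristic~$p$,
a Banach $K$-algebra is perfectoid if and only if it is perfect and
its power-bounded elements form a bounded set.

\begin{proposition}\label{P:Perf}
Let $K$ be a perfectoid field, let $k$ be a subfield of $\RR$
containing $v(K^\times)$, and let $G$ be a vector lattice over $k$
with an order-unit $u$. Then $\xX(G)\cong\Spa(R,R^+)$ for some
perfectoid pair $(R,R^+)$ over $K$.
\end{proposition}

\begin{proof}
We may assume that $K$ has characteristic $p$ and that $G\neq0$. Take
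an indeterminate $T_g$ for each $g\in G$, and let $F$ be the field of
fractions of $K[T_g^{1/p^\infty}\mid g\in G]$. It is a perfect field.
For a nonzero polynomial, put
 \[
 w\Bigl(\sum_\nu c_\nu\prod_gT_g^{\nu_g}\Bigr)=
 \bigwedge_{c_\nu\neq0}\Bigl(v(c_\nu)u+\sum_g\nu_gg\Bigr)\in G.
 \]
For $P\in\xX(G)$, the map $t\mapsto tu+P$ is an order-embedding of $k$
into $G/P$. By Gauss's Lemma, the reduction $w_P$ of $w$ modulo $P$ is
thus a valuation. Since the primes intersect to zero, $w$ extends to a
group homomorphism $w\colon F^\times\to G$. It is surjective, because
$w(T_g)=g$. Furthermore, for all $a,b\in F^\times$,
 \begin{equation}\label{Eq:Meet}
 w(a+T_0^Nb)=w(a)\wedge w(b)\quad\text{for all large }N,
 \end{equation}
where $T_0$ is indexed by the zero of $G$. Indeed, we may clear
denominators, and then $a$ and $T_0^Nb$ have no monomial in common
for large $N$.

Let $B=\set{0}\cup\setm{a\in F^\times}{w(a)\geq0}$. This is the
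intersection of the valuation rings of the $w_P$, so it is a perfect,
integrally closed subring of $F$ containing $K^\circ$. Pick
$\varpi\in K^\times$ with $v(\varpi)>0$. Since $w(\varpi)$ is an
order-unit, $F=B[1/\varpi]$. With the sets $\varpi^nB$ as basic
neighborhoods of zero, $(F,B)$ is a Tate pair.

Each $w_P$ belongs to $\Spa(F,B)$, because the multiples of
$w_P(\varpi)$ are cofinal in $G/P$. Conversely, let $x\in\Spa(F,B)$.
As $v_x$ is nonnegative on $B$, there is an order-preserving,
surjective homomorphism $\varphi\colon G\to\Gamma_x$ such that
$v_x=\varphi\circ w$. By \eqref{Eq:Meet},
 \[
 \varphi(w(a)\wedge w(b))=v_x(a+T_0^Nb)\geq
 \min\set{\varphi(w(a)),\varphi(w(b))},
 \]
so $\varphi$ preserves meets. Since $\Gamma_x\neq0$, its kernel is a
prime $\ell$-ideal $P$, and $v_x$ is equivalent to $w_P$. Hence
$P\mapsto w_P$ is a bijection from $\xX(G)$ onto $\Spa(F,B)$. It
carries $\xX_{w(a)\wedge0}$ to $\setm{x}{v_x(a)\geq0}$. As $a$ ranges
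over $F^\times$, these sets generate the respective topologies. So our
bijection is a homeomorphism.

Let $(R,R^+)$ be the completion of $(F,B)$; it has the same adic
spectrum. The Frobenius map is a topological automorphism of $(F,B)$,
so both $R$ and $R^+$ are perfect. If $a\in R$ is power-bounded, there
is $N$ such that $\varpi^Na^{p^n}\in R^+$ for all~$n$. Then
$\varpi^{N/p^n}a\in R^+$ for all $n$, whence $\varpi a\in R^+$. As
$R^+$ is bounded, $R$ is perfectoid.
\end{proof}

We can now describe the range of the functor $\cX\mapsto|\cX|$.

\begin{theorem}\label{T:Main}
For a topological space $X$ and a prime number $p$, the following are
equivalent:
\begin{enumerate}
\item $X\cong\Spa(A,A^+)$ for some Tate pair $(A,A^+)$.

\item $X\cong|\cX|$ for some qcqs analytic adic space $\cX$.

\item $X\cong\Spa(R,R^+)$ for some perfectoid pair $(R,R^+)$ over
$\mathbb{C}_p$.

\item $X\cong\xX(G)$ for some $\ell$-group $G$ with order-unit.
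\end{enumerate}
\end{theorem}

\begin{proof}
Statement (3) implies (1), and it implies (2) because perfectoid pairs
are sheafy~\cite[Theorem~6.3]{Sc12}. Each of (1) and (2) implies (4),
by Lemma~\ref{L:Affine} together with Lemma~\ref{L:Spa} or
Proposition~\ref{P:Adic}. Assume (4). The divisible hull $G\otimes\QQ$
is a vector lattice over $\QQ$ with the same lattice of principal
$\ell$-ideals as~$G$. The value group of $\mathbb{C}_p$ is $\QQ$, so
(3) follows from Proposition~\ref{P:Perf}.
\end{proof}

\section{Descending value sheaves to spatial diamonds}\label{S:Diam}

Fix a spatial diamond $\cX$ and put $X=|\cX|$. We need the following
facts from~\cite{Sc17}; see in particular Propositions~7.16, 11.13,
11.18, and~11.24.
\begin{itemize}
\item[(D1)] The space $X$ is spectral. There are a strictly totally
disconnected perfectoid space $Y$ and a surjective, universally open,
quasi-pro-\'etale map $q\colon Y\to\cX$. The space $Y$ is qcqs, its
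completed residue fields are algebraically closed, and preimages under
$q$ of compact open sets are compact.

\item[(D2)] The fiber product $R=Y\times_{\cX}Y$ is a qcqs perfectoid
space, and its projections $s,t\colon R\to Y$ are pro-\'etale and
open. For $y,z\in|Y|$, we have $q(y)=q(z)$ if and only if
$(y,z)=(s(r),t(r))$ for some $r\in|R|$.
\end{itemize}
As the completed residue fields of $Y$ are algebraically closed, the
pro-\'etale maps $s$ and $t$ induce isomorphisms on completed residue
fields, and thus on value groups. Each $r\in|R|$ therefore gives an
isomorphism of ordered groups
 \[
 \iota_r\colon\Gamma_{s(r)}\longrightarrow\Gamma_r
 \longrightarrow\Gamma_{t(r)}.
 \]
Moreover, $s$ and $t$ map the generizations of $r$ bijectively onto
those of $s(r)$ and $t(r)$, respectively. The maps $\iota_r$ are
closed under inversion, by the symmetry of $R$. They are also closed
under composition: if $t(r)=s(r')$, choose a point of $R\times_YR$
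above $(r,r')$, and let $r''$ be its image under the composition map
to~$R$; then $\iota_{r''}=\iota_{r'}\circ\iota_r$.

Put $G=\cG_Y(|Y|)$. By Proposition~\ref{P:Adic}, applied to $R$, the
set
 \[
 E(g,h)=\setm{r\in|R|}{\iota_r(g(s(r)))=h(t(r))}=Z(s^*g-t^*h)
 \]
is compact open, for all $g,h\in G$.

\begin{lemma}\label{L:Iota}
If $s(r)=t(r)$, then $\iota_r$ is the identity. Consequently,
$\iota_r$ depends only on the pair $(s(r),t(r))$.
\end{lemma}

\begin{proof}
Let $y\in|Y|$ and $\gamma\in\Gamma_y$, and write $\gamma=g(y)$ with
$g\in G$. The set $S=s^{-1}\set{y}\cap t^{-1}\set{y}$ is
patch-closed, thus compact. The map $r\mapsto\iota_r(\gamma)$ is
locally constant on $S$: its fiber over an element $h(y)$ of
$\Gamma_y$, where $h\in G$, is $S\cap E(g,h)$. So this map has finite
range. For $r\in S$, that range contains $\iota_r^n(\gamma)$ for all
$n\geq1$. If $\iota_r(\gamma)\neq\gamma$, these elements would form a
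strictly monotone sequence. Hence $\iota_r(\gamma)=\gamma$.
\end{proof}

\begin{lemma}\label{L:Fiber}
No fiber of $q\colon|Y|\to X$ contains a point together with one of
its proper generizations.
\end{lemma}

\begin{proof}
A fiber is a nonempty spectral space, so it has a point $z$ without
proper generizations in that fiber. Suppose that the fiber contains
$y$ and a proper generization $y'$ of $y$. Choose $r$ with $s(r)=y$
and $t(r)=z$. There is a proper generization $r'$ of $r$ with
$s(r')=y'$. Then $t(r')$ is a proper generization of $z$ in the same
fiber, a contradiction.
\end{proof}

\begin{proposition}\label{P:Diam}
The underlying space of a spatial diamond has a value sheaf.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:Iota}, the maps $\iota_r$ identify all groups
$\Gamma_y$, for $y$ above a given $x\in X$, with a single group
$\Gamma_x$. For an open subset $W$ of $X$, put
 \[
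 \cG(W)=\Bigl\{g\in\prod_{x\in W}\Gamma_x\Bigm|
 g\circ q\in\cG_Y(q^{-1}W)\Bigr\}.
 \]
This is a sheaf of $\ell$-groups. Since $q$ is open and surjective,
$Z(g)=q(Z(g\circ q))$, and (V1) and (V2) follow from the corresponding
properties of $\cG_Y$.

It remains to verify (V3). Let $U\subseteq X$ be compact open and let
$x=q(y)$. Choose $h\in G$ with $Z(h)=q^{-1}U$. We claim that $y$ has a
compact open neighborhood $V$ such that
 \begin{equation}\label{Eq:Inv}
 s^{-1}V\cap t^{-1}V\subseteq E(h,h).
 \end{equation}
Otherwise, the compactness of the patch topology of $|R|$ gives a
point $r\notin E(h,h)$ such that $s(r)$ and $t(r)$ are both
generizations of $y$. These two points are comparable and lie in the
same fiber of $q$, so they are equal by Lemma~\ref{L:Fiber}. But then
$r\in E(h,h)$ by Lemma~\ref{L:Iota}. This proves the claim.

The set $W=q(V)$ is a compact open neighborhood of $x$. By
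\eqref{Eq:Inv}, there is $g\in\prod_{x'\in W}\Gamma_{x'}$ such that
$g\circ q=h$ on $V$, and $Z(g)=U\cap W$. We must show that $g\circ q$
is a section over the whole of $q^{-1}W$. Let $z\in q^{-1}W$. Choose
$r$ with $s(r)\in V$ and $t(r)=z$, and choose $h'\in G$ with
$h'(z)=g(q(z))$. Then $r$ belongs to the open set
$O=s^{-1}V\cap E(h,h')$. As $t$ is open, $t(O)$ is a neighborhood
of~$z$, and $g\circ q=h'$ on it. Hence $g\in\cG(W)$.
\end{proof}

\section{Spaces with at most $\aleph_1$ compact open sets}
\label{S:Small}

\begin{theorem}\label{T:Aleph1}
Let $X$ be a spectral space with at most $\aleph_1$ compact open sets.
Then the following are equivalent:
\begin{enumerate}
\item $X$ underlies an affinoid perfectoid space over $\mathbb{C}_p$.

\item $X$ underlies an analytic adic space.

\item $X$ underlies a spatial diamond.

\item $X$ is valuative and has $\sigma$-compact interiors.
\end{enumerate}
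Each of \textup{(1)--(3)} implies \textup{(4)} without the cardinality
assumption.
\end{theorem}

\begin{proof}
Statement (1) implies (2). It also implies (3), since the tilt of an
affinoid perfectoid space is a spatial diamond. By
Propositions~\ref{P:Adic} and~\ref{P:Diam}, each of (2) and (3) gives
a value sheaf on $X$, and (4) follows from Lemma~\ref{L:Nec}. If (4)
holds, then Theorem~\ref{T:Known}(1), applied to $L(X)$, gives an
$\ell$-group $G$ with order-unit such that $X\cong\xX(G)$. Now apply
Theorem~\ref{T:Main}.
\end{proof}

The second half of (4) cannot be omitted. The obstruction is the one
behind the example of~\cite{DeMa}; see~\cite{We19}. We denote by
$\mathbb{S}$ the space $\set{0,1}$ in which $\set{1}$ is open and
$\set{0}$ is not.

\begin{example}\label{Ex:Small}
Let $D\cup\set{\infty}$ be the one-point compactification of a
discrete set $D$ of cardinality $\aleph_1$. In
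$(D\cup\set{\infty})\times\mathbb{S}$, consider the patch-closed
subspace
 \[
 X=\bigl((D\cup\set{\infty})\times\set{0}\bigr)\cup\set{(\infty,1)}.
 \]
It is valuative and has $\aleph_1$ compact open sets. The singleton
$\set{(\infty,1)}$ is open, and the interior of its complement is the
uncountable discrete space $D\times\set{0}$. So $X$ underlies neither
an analytic adic space nor a spatial diamond.
\end{example}

A second countable spectral space has only countably many compact open
sets, so it has $\sigma$-compact interiors. For these spaces we can
say exactly which base fields may be used.

\begin{theorem}\label{T:Field}
For a perfectoid field $K$, the following are equivalent:
\begin{enumerate}
\item Every second countable valuative spectral space is the adic
spectrum of a perfectoid pair over $K$.

\item The value group of $K$ is countable.
\end{enumerate}
\end{theorem}

\begin{proof}
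Put $\Lambda=v(K^\times)$, a dense subgroup of $\RR$. If $\Lambda$ is
countable, it generates a countable field, and (1) follows from
Theorem~\ref{T:Known}(2) and Proposition~\ref{P:Perf}.

Conversely, let $G$ be the $\ell$-group of continuous, piecewise
affine functions on $[0,1]$ with rational coefficients, and put
$X=\xX(G)$. This space is second countable and valuative. It is
connected: if it is the disjoint union of $\xX_a$ and $\xX_b$ with
$a,b\geq0$, then $a\wedge b=0$ and $a+b$ vanishes nowhere on $[0,1]$,
so $a=0$ or $b=0$. The maximal $\ell$-ideals given by evaluation at
$0$ and at $1$ are distinct points $x_0$, $x_1$ without proper
generizations.

Suppose that $X$ is the adic spectrum of a perfectoid pair over $K$.
Each $t=v(c)\in\Lambda$ defines a section $x\mapsto v_x(c)$ of the
value sheaf of Lemma~\ref{L:Spa}; we denote it by $t$ again. This
embeds $\Lambda$ as a cofinal ordered subgroup of each $\Gamma_x$.
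Choose a global section $g\geq0$ with $g(x_0)=0$ and $g(x_1)>0$, and
put
 \[
 \rho(x)=\inf\setm{t\in\Lambda}{g(x)\leq t}\in\RR.
 \]
For real $\lambda$, the sets
$\set{\rho<\lambda}=\bigcup_{t<\lambda}\set{g\leq t}$ and
$\set{\rho>\lambda}=\bigcup_{t>\lambda}\set{g\geq t}$ are open, so
$\rho$ is continuous. We have $\rho(x_0)=0$. The group $\Gamma_{x_1}$
has no nonzero proper convex subgroup, so it is Archimedean and
$\rho(x_1)>0$. As $X$ is connected, $\rho$ takes every value between
$0$ and $\rho(x_1)$. Hence the compact open sets $\set{g\leq t}$, for
$t\in\Lambda$ with $0<t<\rho(x_1)$, are pairwise distinct. So
$\Lambda$ meets that interval in a countable set. Countably many
translates of the interval by elements of $\Lambda$ cover $\RR$, so
$\Lambda$ is countable.
\end{proof}

\section{A counterexample with $\aleph_2$ compact open sets}
\label{S:Large}

Fix a set $\Omega$ of cardinality $\aleph_2$. We shall use the
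following case of K. Kuratowski's Free Set Theorem~\cite{Kura}:
\emph{if a finite set $F_{\xi\eta}=F_{\eta\xi}\subseteq\Omega$ is
given for all distinct $\xi,\eta\in\Omega$, then there are distinct
$\alpha,\beta,\gamma\in\Omega$ such that
$\alpha\notin F_{\beta\gamma}$, $\beta\notin F_{\alpha\gamma}$, and
$\gamma\notin F_{\alpha\beta}$.}

Our space will record the relative sizes of $\aleph_2$ quantities,
with an error of one unit. Let $\oZ=\ZZ\cup\set{-\infty,+\infty}$,
with its compact order topology. Let $M$ be the set of all maps
$m\colon\Omega\times\Omega\to\oZ$ such that
$m(\eta,\xi)=-m(\xi,\eta)$ and
 \begin{equation}\label{Eq:Coarse}
 \bigl(m(\xi,\eta)\geq i\text{ and }m(\eta,\zeta)\geq j\bigr)
 \ \Longrightarrow\ m(\xi,\zeta)\geq i+j-1,
 \end{equation}
for all $\xi,\eta,\zeta\in\Omega$ and all $i,j\in\ZZ$. It is closed in
$\oZ^{\Omega\times\Omega}$, so it is a profinite space. For $m\in M$,
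write $\xi\preceq_m\eta$ if $m(\xi,\eta)<+\infty$. This relation is
total by antisymmetry of~$m$, and transitive by \eqref{Eq:Coarse}.
Identifying subsets of $\Omega$ with their characteristic functions,
we put
 \[
 X_\Omega=\setm{(m,I)\in M\times\mathbb{S}^\Omega}
 {I\text{ is a lower subset of }(\Omega,\preceq_m)}.
 \]
Let $\pi\colon X_\Omega\to M$ be the projection, and put
$U_\xi=\setm{(m,I)\in X_\Omega}{\xi\in I}$.

\begin{lemma}\label{L:XOmega}
The space $X_\Omega$ is spectral and valuative, and it has
$\sigma$-compact interiors. It has $\aleph_2$ compact open sets, and
its connected components are chains.
\end{lemma}

\begin{proof}
A pair $(m,I)$ lies outside $X_\Omega$ if and only if there are
$\xi\notin I$ and $\eta\in I$ with $m(\xi,\eta)<+\infty$. Thus
$X_\Omega$ is patch-closed in the spectral space
$M\times\mathbb{S}^\Omega$, and so it is spectral. Its compact open
sets are the finite unions of sets of the form
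 \begin{equation}\label{Eq:Basic}
 \pi^{-1}O\cap\bigcap_{\xi\in A}U_\xi,\qquad
 O\subseteq M\text{ clopen},\quad A\subseteq\Omega\text{ finite}.
 \end{equation}
There are $\aleph_2$ of them. The generizations of $(m,I)$ are the
points $(m,J)$ with $I\subseteq J$. Since the lower subsets of a total
preorder form a chain, the fibers of $\pi$ are chains. They are the
connected components, and $X_\Omega$ is valuative.

Every constructible set is a finite union of sets of the form
 \[
 C=\setm{(m,I)\in X_\Omega}{m\in O,\ A\subseteq I,\ B\cap I=\varnothing},
 \]
with $O$ clopen and $A$, $B$ finite. A point $(m,J)$ lies in the
closure of $C$ if and only if $m\in O$ and the lower set generated by
$J\cup A$ misses $B$. The latter means that $J\cap B=\varnothing$ and
$m(\eta,\xi)=+\infty$ for all $\eta\in B$ and $\xi\in A$. So the
complement of the closure of $C$ is the union of the following
countably many compact open sets:
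 \[
 \pi^{-1}(M\setminus O),\qquad U_\eta,\qquad
 \pi^{-1}\setm{m}{m(\eta,\xi)\leq n}
 \qquad(\eta\in B,\ \xi\in A,\ n\in\ZZ).
 \]
The interior of any constructible set is a finite intersection of such
complements.
\end{proof}

\begin{lemma}\label{L:NoSheaf}
There is no value sheaf on $X_\Omega$.
\end{lemma}

\begin{proof}
Suppose that $\cG$ is one. A set of the form \eqref{Eq:Basic} that
contains $(m,\varnothing)$ has $A=\varnothing$. So, for each
$\xi\in\Omega$, condition (V3) and the compactness of $M$ give a
finite partition of $M$ into clopen sets $O$ such that each
$U_\xi\cap\pi^{-1}O$ is the zero set of a section over $\pi^{-1}O$. By
gluing the absolute values of these sections, we obtain
$g_\xi\in\cG(X_\Omega)$ with $g_\xi\geq0$ and $Z(g_\xi)=U_\xi$.

For distinct $\xi,\eta\in\Omega$, put
 \[
 C_{\xi\eta}=\setm{m\in M}
 {g_\xi(m,\varnothing)\leq g_\eta(m,\varnothing)}.
 \]
Since $\set{g_\xi\leq g_\eta}$ is a finite union of sets of the form
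\eqref{Eq:Basic}, the set $C_{\xi\eta}$ is clopen. We claim that
 \begin{equation}\label{Eq:Ends}
 m(\xi,\eta)=+\infty\ \Rightarrow\ m\notin C_{\xi\eta},\qquad
 m(\xi,\eta)=-\infty\ \Rightarrow\ m\in C_{\xi\eta}.
 \end{equation}
If $m(\xi,\eta)=+\infty$, then the lower set
$I=\setm{\zeta}{\zeta\preceq_m\eta}$ contains $\eta$ and not $\xi$, so
$g_\eta(m,I)=0<g_\xi(m,I)$. The open set $\set{g_\xi\leq g_\eta}$ thus
misses a generization of $(m,\varnothing)$, so it misses
$(m,\varnothing)$. This proves the first implication. The second one
follows by exchanging $\xi$ and $\eta$, because
$C_{\xi\eta}\cup C_{\eta\xi}=M$.

Choose finite sets $F_{\xi\eta}=F_{\eta\xi}$ such that the membership
of $m$ in $C_{\xi\eta}$, and in $C_{\eta\xi}$, depends only on the
restriction of $m$ to $F_{\xi\eta}\times F_{\xi\eta}$. Let $\alpha$,
$\beta$, $\gamma$ be given by Kuratowski's theorem, and put
$S=\set{\alpha,\beta,\gamma}$. For integers $a$, $b$, $c$ with
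$|a+b-c|\leq1$, let $m=m_{a,b,c}$ be the antisymmetric map such that
 \[
 m(\alpha,\beta)=a,\qquad m(\beta,\gamma)=b,\qquad m(\alpha,\gamma)=c,
 \]
while $m(\xi,\eta)=+\infty$ for $\xi\in S$ and $\eta\notin S$, and
$m(\xi,\eta)=0$ for $\xi,\eta\notin S$. This map satisfies
\eqref{Eq:Coarse}. For triples in $S$ this follows from
$|a+b-c|\leq1$, and for triples outside $S$ it is trivial. For any
other triple, the hypothesis of \eqref{Eq:Coarse} forces $\xi\in S$
and $\zeta\notin S$, so that $m(\xi,\zeta)=+\infty$. Hence
$m_{a,b,c}\in M$.

Since $\gamma\notin F_{\alpha\beta}$, the membership of $m_{a,b,c}$ in
$C_{\alpha\beta}$ depends only on $a$. Likewise, its membership in
$C_{\beta\gamma}$ depends only on $b$, and its membership in
$C_{\alpha\gamma}$ only on $c$. As $a$ tends to $\pm\infty$, the
point $m_{a,0,a}$ converges in $M$ to a point $m$ with
$m(\alpha,\beta)=\pm\infty$. By \eqref{Eq:Ends}, and since
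$C_{\alpha\beta}$ is clopen, there is an integer $a$ such that
$m_{a,0,a}\in C_{\alpha\beta}$ and
$m_{a+1,0,a+1}\notin C_{\alpha\beta}$. In the same way, there is an
integer $b$ such that $m_{0,b,b}\in C_{\beta\gamma}$ and
$m_{0,b+1,b+1}\notin C_{\beta\gamma}$. Put
 \[
 m'=m_{a,\,b,\,a+b+1}\qquad\text{and}\qquad
 m''=m_{a+1,\,b+1,\,a+b+1}.
 \]
At $(m',\varnothing)$ we have $g_\alpha\leq g_\beta\leq g_\gamma$, so
$m'\in C_{\alpha\gamma}$. At $(m'',\varnothing)$ we have
$g_\alpha>g_\beta>g_\gamma$, so $m''\notin C_{\alpha\gamma}$. This is
a contradiction, because $m'$ and $m''$ have the same third index.
\end{proof}

By combining Lemmas~\ref{L:XOmega} and~\ref{L:NoSheaf} with
Lemma~\ref{L:Spa} and Propositions~\ref{P:Adic} and~\ref{P:Diam}, we
see that the bound $\aleph_1$ in Theorem~\ref{T:Aleph1} is optimal.

\begin{theorem}\label{T:Aleph2}
There is a valuative spectral space, with $\sigma$-compact interiors
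and $\aleph_2$ compact open sets, that is not the adic spectrum of a
Tate pair and underlies neither an analytic adic space nor a spatial
diamond. All its connected components are chains.
\end{theorem}

\section{Concluding remarks}\label{S:Pbs}

By Theorem~\ref{T:Main}, describing adic spectra of arbitrary size in
topological terms is the same problem as describing the spectra of
$\ell$-groups with order-unit. Wehrung proved in~\cite{We21} that the
lattices $\Idc G$ do not form the class of models of any
$\mathcal{L}_{\infty\lambda}$ sentence. So one should not expect to
extend Theorem~\ref{T:Aleph1} to all cardinalities by adding further
conditions of the same kind.

For a spatial diamond, the neighborhood $W$ obtained in the proof of
Proposition~\ref{P:Diam} depends on the set $U$. We therefore do not
get an affine cover to which Lemma~\ref{L:Union} could be applied.

\begin{problem}
Is the underlying space of every spatial diamond homeomorphic to that
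of an affinoid perfectoid space?
\end{problem}

By Theorem~\ref{T:Aleph1}, a counterexample would have at least
$\aleph_2$ compact open sets. A positive answer would follow from one
to the next question, which involves no geometry.

\begin{problem}
Is every spectral space with a value sheaf homeomorphic to $\xX(G)$
for some $\ell$-group $G$ with order-unit?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BKW}
A. Bigard, K. Keimel, and S. Wolfenstein,
\emph{Groupes et anneaux r\'eticul\'es},
Lecture Notes in Math. \textbf{608}, Springer, 1977.

\bibitem{DeMa}
C.\,N. Delzell and J.\,J. Madden,
\emph{A completely normal spectral space that is not a real spectrum},
J. Algebra \textbf{169} (1994), 71--77.

\bibitem{DST}
M. Dickmann, N. Schwartz, and M. Tressl,
\emph{Spectral Spaces}, Cambridge University Press, 2019.

\bibitem{DoFo}
D.\,E. Dobbs and M. Fontana,
\emph{Kronecker function rings and abstract Riemann surfaces},
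J. Algebra \textbf{99} (1986), 263--274.

\bibitem{FuKa}
K. Fujiwara and F. Kato,
\emph{Foundations of Rigid Geometry I},
European Mathematical Society, 2018; arXiv:1308.4734.

\bibitem{Hoch}
M. Hochster,
\emph{Prime ideal structure in commutative rings},
Trans. Amer. Math. Soc. \textbf{142} (1969), 43--60.

\bibitem{Hu93}
R. Huber,
\emph{Continuous valuations}, Math. Z. \textbf{212} (1993), 455--477.

\bibitem{Hu96}
R. Huber,
\emph{\'Etale Cohomology of Rigid Analytic Varieties and Adic Spaces},
Aspects of Mathematics \textbf{E30}, Vieweg, 1996.

\bibitem{Kura}
K. Kuratowski,
\emph{Sur une caract\'erisation des alephs},
Fund. Math. \textbf{38} (1951), 14--17.

\bibitem{Macp}
A.\,W. Macpherson,
\emph{Skeleta in non-Archimedean and tropical geometry},
Ann. Fac. Sci. Toulouse Math. (6) \textbf{29} (2020).

\bibitem{Ohm}
J. Ohm,
\emph{Semi-valuations and groups of divisibility},
Canad. J. Math. \textbf{21} (1969), 576--591.

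\bibitem{Plos}
M. Plo\v{s}\v{c}ica,
\emph{Cevian properties in ideal lattices of Abelian $\ell$-groups},
Forum Math. \textbf{33} (2021).

\bibitem{PlWe}
M. Plo\v{s}\v{c}ica and F. Wehrung,
\emph{A solution to the MV-spectrum Problem in size aleph one},
J. Algebra \textbf{640} (2024); arXiv:2303.18137.

\bibitem{Sc12}
P. Scholze,
\emph{Perfectoid spaces},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{116} (2012), 245--313.

\bibitem{Sc17}
P. Scholze,
\emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem{Schw}
N. Schwartz,
\emph{Sheaves of Abelian $\ell$-groups}, Order \textbf{30} (2013).

\bibitem{We19}
F. Wehrung,
\emph{Spectral spaces of countable Abelian lattice-ordered groups},
Trans. Amer. Math. Soc. \textbf{371} (2019); arXiv:1701.03494.

\bibitem{We20}
F. Wehrung,
\emph{Cevian operations on distributive lattices},
J. Pure Appl. Algebra \textbf{224} (2020); arXiv:1901.07548.

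\bibitem{We21}
F. Wehrung,
\emph{From noncommutative diagrams to anti-elementary classes},
J. Math. Log. \textbf{21} (2021).

\bibitem{We22}
F. Wehrung,
\emph{Real spectra and $\ell$-spectra of algebras and vector lattices
over countable fields},
J. Pure Appl. Algebra \textbf{226} (2022).

\end{thebibliography}

\end{document}
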